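# Modularity of special cycles of signature $(2,s)$ at inert primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Kudla–Madapusi modularity conjecture on unitary Shimura varieties of signature $(2,s)$, whose special cycles have codimension $s$. On the special fiber at an odd inert prime of good reduction, we show that these cycles span a finite-dimensional subspace of the Chow group and that their generating series converges. The series is modular under one local condition on the Schwartz function. It is modular for all Schwartz functions after applying a Hecke operator that fixes the Kudla–Millson cohomology classes. The proof rests on an identity between derived special cycles on Shimura varieties of different signatures.

## 1. Introduction

Kudla's modularity conjecture predicts many rational equivalences between special cycles. On orthogonal and unitary Shimura varieties, the published unconditional proofs start from special divisors. Here we treat a family whose basic special cycles have arbitrarily large codimension. Modulo an inert prime, they turn out to come from divisors on a different Shimura variety.

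### 1.1. The conjecture in higher signature

Let $F$ be an imaginary quadratic field and $V$ a Hermitian space over $F$ of signature $(r,s)$. Put $m=r+s$ and $Q(x)=(x,x)$. For a compact open subgroup $K\subset \mathrm U(V)(\mathbb A_f)$, the associated Shimura variety $\mathrm{Sh}_K$ has dimension $rs$.

For $t\in\mathbb Q_{\ge0}$ and $\varphi\in\mathcal S(V(\mathbb A_f))^K$, Madapusi [Mad] constructs a class $Z(t,\varphi)$ of codimension $d_+=s$ on the smooth integral model. It is the virtual class of a derived Kudla–Rapoport cycle. Following Kudla, he conjectures that
$$\Theta(\varphi,\tau)=\sum_{t\ge 0}Z(t,\varphi)\,q^t,\qquad q^t=e^{2\pi i t\tau},$$
converges to a holomorphic modular form with values in the Chow group, and that
$$\Theta(\omega(\gamma)\varphi,\gamma\tau)=(c\tau+d)^m\,\Theta(\varphi,\tau)\quad\text{for }\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in \mathrm{SL}_2(\mathbb Q).\tag{1.1}$$
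Here $\omega$ is the Weil representation. The conjecture is stated for $\mathrm U(1,1)(\mathbb Q)$, but the extra transformation laws come from the Levi subgroup and are formal.

In cohomology this is a theorem of Kudla and Millson [KM]. For $s=1$ it follows from Borcherds's theorem [Bor]; see [Liu] and [BHKRY]. The higher genus versions with $d_+=1$ are treated by Raum [Rau] on unitary Shimura varieties, and by Howard and Madapusi [HM] on integral models of orthogonal ones.

For $d_+>1$, the results of Kudla [Kud] and Maeda [Mae] assume the Beilinson–Bloch conjecture. The survey [GT] lists the unitary case of general signature as open. The analogous series on $\mathcal A_g$ has recently been shown to be modular in cohomology [GGI].

### 1.2. Cycle classes on the special fiber: the main theorem

Let $p$ be an odd prime inert in $F$. Assume that $K=K_pK^p$, where $K^p$ is neat and $K_p$ is the stabilizer of a self-dual lattice $L\subset V_p$. Let $M$ be the special fiber of the integral model over $k=\overline{\mathbb F}_p$. From now on, $Z(t,\varphi)$ and $\Theta$ denote the restrictions to $M$.

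Choose a primitive isotropic vector $x_0\in L$, and define
$$\delta:\mathcal S(V(\mathbb A_f))^K\to\mathcal S(V(\mathbb A_f^p)),\qquad \delta\varphi=\sum_{j\in\mathbb Z}(-p)^{-mj}\,\varphi(p^jx_0,\,\cdot\,).$$

**Theorem A.** *Suppose that $V$ has signature $(2,s)$ with $s\ge2$.*

1. *The classes $Z(t,\varphi)$, for all $t$ and $\varphi$, span a finite-dimensional subspace of $\mathrm{CH}^s(M)_{\mathbb C}$. Every series $\Theta(\varphi,\tau)$ converges absolutely.*
2. *If $\delta\varphi=0$, then $\Theta(\varphi,\tau)$ is a holomorphic modular form of weight $m$ and satisfies (1.1).*
3. *There is a prime-to-$p$ Hecke operator $\mathbf e$ with two properties. It fixes the class in $H^{2s}(\mathrm{Sh}_K(\mathbb C),\mathbb C)$ of every special cycle. For every $\varphi$, the series $\mathbf e\,\Theta(\varphi,\tau)$ is a holomorphic modular form satisfying (1.1).*

The cycles here lie in the middle dimension, and $s$ is arbitrary. No conjecture on algebraic cycles is assumed. Part (2) applies, for instance, when the component of $\varphi$ at $p$ is $\mathbf 1_L-(-p)^m\mathbf 1_{pL}$, or when it vanishes on isotropic vectors. In this signature, genus one is the only genus in which the special cycles on $M$ have positive dimension.

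### 1.3. Lowering the signature

The geometric input holds whenever $1\le r\le s$. The variety $M$ parameterizes abelian varieties $A$ with an $\mathcal O_F$-action of signature $(r,s)$. Its special cycles parameterize maps $E\to A$ from a fixed supersingular elliptic curve of signature $(1,0)$.

Let $\pi:Y\to M$ parameterize subgroups $\alpha\simeq\alpha_p$ of $A$ on which $\mathcal O_F$ acts as it does on $\operatorname{Lie}E$. Over $Y$ there are isogenies
$$A^\flat=(A/\alpha)^\vee\longrightarrow A\longrightarrow A^\sharp=A/\alpha ,$$
and both $A^\flat$ and $A^\sharp$ have signature $(r-1,s+1)$. Maps into them from the Frobenius twist $\bar E$ of $E$ define classes $Z^\flat$ and $Z^\sharp$ of codimension $r-1$ on $Y$.

**Theorem B.** *The variety $Y$ is smooth of dimension $(r-1)(s+1)$. For all $t\ge 0$ and $\varphi^p\in\mathcal S(V(\mathbb A_f^p))^{K^p}$, we have in $\mathrm{CH}^s(M)_{\mathbb C}$*
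$$Z\big(t,\varphi^p\otimes(\mathbf 1_L-(-p)^m\mathbf 1_{pL})\big)=\pi_*\big(Z^\sharp(t,\varphi^p)+p\,Z^\flat(t,\varphi^p)\big).$$

The underlying schemes can be non-reduced and of excess dimension, so the identity needs virtual classes. To prove it, we observe that the obstruction to deforming $x:E\to A$ is the restricted $p$-th power of a lift of $dx$. The virtual classes are therefore pulled back from the kernel of the Hasse–Witt map, where the comparison is a Chern class computation.

When $r=2$, the classes $Z^\sharp$ and $Z^\flat$ are divisors. They come from a semistable integral model of a ball quotient, and Borcherds's theorem applies to its generic fiber. Theorem A then follows by comparing two Weil representations on the tree of $\mathrm{SL}_2(\mathbb Q_p)$.

Isogenies that change the signature in characteristic $p$ were used by Helm [Hel] and Xiao–Zhu [XZ]. The geometry of the semistable model is taken from [LTXZZ]. Its two kinds of special divisors appear in [Cho], and Z. Zhang [Zha] controls their vertical parts by degrees on projective spaces, as we do in Section 4.

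### 1.4. What remains to be done

Theorem A falls short of the full conjecture in three ways.

- It concerns inert special fibers. The conjecture on the generic fiber and on the integral model is not proved here.
- It requires $r=2$. For larger $r$, Theorem B only lowers the codimension from $s$ to $r-1$.
- We cannot remove $\mathbf e$ from part (3). The obstruction is a cusp form that is new at $p$ and has values in the Chow group. It is the form $b^{\mathrm{new}}$ of §5.5, and the conjecture predicts that it vanishes.

### 1.5. Structure of the paper

Section 2 describes the virtual classes through the Hasse–Witt map. Section 3 proves Theorem B. Section 4 relates divisors on $Y$ to divisors in characteristic zero, and Section 5 proves Theorem A.

## Notation and other conventions

1. Chow groups have rational coefficients, or complex ones when Schwartz functions appear. For a vector bundle $U$, we write $\mathbb P(U)$ for its bundle of lines, $\operatorname{Tot}(U)$ for its total space, and $o$ for the zero section.

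2. Abelian schemes are taken up to prime-to-$p$ isogeny and carry an action of $\mathcal O_F$. Homomorphisms are $\mathcal O_F$-linear and have $\mathbb Z_{(p)}$-coefficients. Duals carry the conjugate action, and $x^\dagger$ denotes the adjoint of $x$ for the given polarizations.

3. The two maps $\mathcal O_F\to k$ are indexed by $i\in\mathbb Z/2$. A bundle with $\mathcal O_F$-action splits as $U_0\oplus U_1$, and the Frobenius twist $U\mapsto U^{(p)}$ interchanges the two types. The signature of $A$ is the pair of ranks of $\operatorname{Lie}_0A$ and $\operatorname{Lie}_1A$.

4. Let $\psi$ be the character of $\mathbb A/\mathbb Q$ with $\psi_\infty(x)=e^{2\pi ix}$, and let $\chi$ be the quadratic character of $F$. The upper unipotent element $n(b)$ and the element $d(a)=\operatorname{diag}(a,a^{-1})$ act by
$$\omega(n(b))\varphi=\psi(bQ)\varphi,\qquad \omega(d(a))\varphi(x)=\chi(a)^m|a|^m\varphi(ax).$$
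The element $w=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ acts by the Weil index times the Fourier transform.

## 2. Special cycles and the Hasse–Witt map

**2.1.** Let $A$ be an abelian scheme over a $k$-scheme. Write $H(A)$ for its first de Rham homology and $\operatorname{Fil}(A)$ for the kernel of $H(A)\to\operatorname{Lie}A$. Verschiebung and Frobenius give an exact sequence
$$0\to(\operatorname{Lie}A)^{(p)}\xrightarrow{\ \Phi\ }H(A)\to\operatorname{Fil}(A)^{(p)}\to0,\tag{2.1}$$
in which $\Phi$ is horizontal. Its composite with the projection to $\operatorname{Lie}A$ is the Hasse–Witt map $h$, and $h(v^{(p)})=v^{[p]}$.

The bundles $H_i(A)$ and $H_{i+1}(A^\vee)$ are dual. Under this duality the Hodge subbundles are annihilators of each other, and so are the images of $\Phi$.

Subbundles of $\operatorname{Lie}A$ stable under $v\mapsto v^{[p]}$ correspond to finite flat subgroups of height one. A homomorphism out of such a subgroup vanishes if it vanishes on the Lie algebra. If the operation $v\mapsto v^{[p]}$ is zero on the subbundle, the Cartier dual of the subgroup also has height one.

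Fix an elliptic curve $E$ over $k$ of signature $(1,0)$. It is supersingular. Put $\bar E=E^{(p)}$, which has signature $(0,1)$, and let $\nu:E\to\bar E$ be the Frobenius. Then $\nu^\dagger\nu=p$, and the kernels of $\nu$ and $\nu^\dagger$ are the Frobenius kernels.

Fix generators of $\operatorname{Lie}E$ and $\operatorname{Lie}\bar E$. A map $x:E\to A$ then has a differential $dx\in\operatorname{Lie}_0A$, and a map $y:\bar E\to A$ has a differential $dy\in\operatorname{Lie}_1A$.

**Lemma 2.2.** *Let $A$ be an abelian scheme over a Noetherian $k$-scheme $S$. Let $Z$ be an open subscheme of $\underline{\operatorname{Hom}}(E,A)$ that maps to $S$ by a closed immersion, and let $x$ be the universal map over $Z$. If $v$ is a local section of $\operatorname{Lie}_0A$ lifting $dx$, then near $Z$ the coordinates of $v^{[p]}\in\operatorname{Lie}_1A$ generate the ideal of $Z$.*

*The same holds for $\bar E$, with the indices interchanged.*

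*Proof.* Let $I$ be the ideal of $Z$, and let $J$ be the ideal generated by the coordinates of $v^{[p]}$. The restricted $p$-th power is zero on $\operatorname{Lie}E$, so $J\subset I$.

Let $Z'$ be defined by $J+I^2$, and give the ideal of $Z$ in $Z'$ the trivial divided powers. Then $x$ induces a map $\tilde x:H(E)\otimes\mathcal O_{Z'}\to H(A)|_{Z'}$ commuting with Verschiebung. Since $E$ is supersingular, $\operatorname{Fil}(E)$ is the image of $\Phi$. The image of $\tilde x(\operatorname{Fil}E)$ in $\operatorname{Lie}A$ is therefore generated by $v'^{[p]}$, where $v'$ is the lift of $dx$ given by $\tilde x$.

On $Z'$ we have $I^p=0$, so $v'^{[p]}=v^{[p]}=0$. By Grothendieck–Messing theory, $x$ lifts to $Z'$. As $Z$ is open in the Hom scheme, $Z'=Z$. Thus $I=J+I^2$, and Nakayama's lemma concludes the proof. ∎

**2.3.** Let $i:Z\hookrightarrow X$ be a closed immersion, with a surjection from $U^\vee$ onto its conormal sheaf, where $U$ is a vector bundle of rank $u$ on $Z$. There is a virtual pullback $i^!$. It commutes with proper pushforward, flat pullback, Chern classes and refined Gysin maps [Man, §4]. For a pure-dimensional $X$-scheme $X'$, it is given by
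$$i^![X']=\{c(U)\cap s(Z\times_XX',X')\}_{\dim X'-u}.\tag{2.2}$$

We write $[Z/X,U]$ for $i^![X]$. This is the virtual class of any quasi-smooth derived enhancement of $Z$ with normal bundle $U$. By (2.2), it depends only on the subscheme $Z$ and on $c(U)$.

If $T\to S$ is a smooth map of smooth varieties and $Z$ is closed in both, then
$$s(Z,S)=c(T_{T/S})\cap s(Z,T);\tag{2.3}$$
see [Ful, Example 4.2.6].

Now let $S$ be smooth over $k$, and let $h:U^{(p)}\to N$ be a map of vector bundles on $S$. Define $\mathbf K(h)\subset\operatorname{Tot}(U)$ to be the zero scheme of the section $\sigma(v)=h(v^{(p)})$ of $N$. Let $[\mathbf K(h)]^{\mathrm{vir}}$ be the localized top Chern class of $\sigma$.

**Lemma 2.4.** *Let $Z\subset S$ be closed, and let $v_Z$ be a section of $U|_Z$. Suppose that, for every local lift $v$ of $v_Z$, the coordinates of $\sigma(v)$ generate the ideal of $Z$ near $Z$. Then $v_Z$ defines a closed immersion $i:Z\to\mathbf K(h)$ with conormal sheaf $U^\vee|_Z$, and*
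$$i^![\mathbf K(h)]^{\mathrm{vir}}=[Z/S,N].$$

*Proof.* Put $T=\operatorname{Tot}(U)$ and $\mathbf K=\mathbf K(h)$, and let $u$ be the tautological section of $U$ on $T$. Since $\sigma(u)-\sigma(v)=\sigma(u-v)$, the ideal $I$ of $Z$ in $T$ is locally generated by the coordinates of $u-v$ and $\sigma(u)$. Hence $u-v$ cuts out $Z$ in $\mathbf K$.

The derivative of $\sigma$ along the fibers of $T$ is zero, so $\Omega_{\mathbf K/S}|_Z=U^\vee|_Z$. The differentials of the coordinates of $u-v$ form a basis of this bundle. So differentiation identifies the conormal sheaf of $i$ with $U^\vee|_Z$.

Let $\mathcal T\to\mathbb A^1=\operatorname{Spec}k[z]$ be the deformation of $T$ to the normal cone $C_ZT$. The section $\sigma/z$ is defined on all of $\mathcal T$, and its zero scheme $\mathcal K$ contains $Z\times\mathbb A^1$. The rule $a\mapsto a/z$, for $a\in I$, induces a surjection from $U^\vee$ onto the conormal sheaf of $Z\times\mathbb A^1$ in $\mathcal K$.

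Applying the virtual pullback to the localized top Chern class of $\sigma/z$ gives a class on $Z\times\mathbb A^1$. Its restrictions to $z=1$ and $z=0$ are equal. The first is $i^![\mathbf K]^{\mathrm{vir}}$.

At $z=0$, the cone $C_ZT$ is a $U$-torsor over $C_ZS$. The coordinates of $\sigma(u)-\sigma(v)$ lie in $I^p$, so $\sigma/z$ becomes the composite $C_ZT\to C_ZS\hookrightarrow N$. Its zero scheme is $\operatorname{Tot}(U|_Z)$, and its localized top Chern class is the flat pullback of $[Z/S,N]$. The virtual pullback is now the Gysin map of the zero section of $U|_Z$, which returns $[Z/S,N]$. ∎

## 3. Lowering the signature

In this section $1\le r\le s$.

**3.1.** We recall the moduli description from [KR] and [RSZ]. The special fiber is a finite disjoint union of varieties, indexed by the choice of the auxiliary elliptic curve with its level structure. We may work with one of them, and we keep the name $M$.

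It parameterizes abelian schemes $A$ of signature $(r,s)$, with a prime-to-$p$ polarization and a $K^p$-orbit of isometries
$$\eta:\operatorname{Hom}(V^pE,V^pA)\simeq V(\mathbb A_f^p).$$
Here $V^p$ is the rational prime-to-$p$ Tate module, and the left side carries the form $x^\dagger x$. We abbreviate $\operatorname{Lie}_iA$ to $\operatorname{Lie}_i$, and similarly for $H_i$ and $\operatorname{Fil}_i$. The variety $M$ is smooth and quasi-projective, and Kodaira–Spencer gives $T_M\simeq\underline{\operatorname{Hom}}(\operatorname{Fil}_1,\operatorname{Lie}_1)$.

Let $\Omega\subset V(\mathbb A_f^p)$ be compact, open and $K^p$-stable. The scheme $Z=Z(t,\Omega)$ of maps $x:E\to A$ with
$$x^\dagger x=t,\qquad \eta(x)\in\Omega\tag{3.1}$$
is finite and unramified over $M$. Its derived enhancement has normal bundle $\operatorname{Lie}_1$, and its virtual class is $Z(t,\mathbf 1_\Omega\otimes\mathbf 1_L)$. We use the same symbol for a special cycle and for its virtual class.

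**3.2.** Let $\ell$ be the tautological line on $\mathbb P(\operatorname{Lie}_0)$. Let $Y\subset\mathbb P(\operatorname{Lie}_0)$ be the zero scheme of $h:\ell^{(p)}\to\operatorname{Lie}_1$, with projection $\pi:Y\to M$.

Over $Y$, the line $\ell$ is the Lie algebra of a subgroup $\alpha\subset A$ of order $p$. Let $\beta:A\to A^\sharp=A/\alpha$ be the quotient map. Put $A^\flat=(A^\sharp)^\vee$, which maps to $A$ by $\beta^\vee$ and the polarization. Finally, put
$$\Sigma=\Phi(\ell^{(p)})\subset\operatorname{Fil}_1=\operatorname{Lie}_0^\vee .$$

**Lemma 3.3.** *The scheme $Y$ is smooth of dimension $(r-1)(s+1)$. Over it,*
$$\operatorname{Lie}_0A^\sharp=\operatorname{Lie}_0/\ell,\qquad \operatorname{Lie}_0A^\flat=\Sigma^\perp\subset\operatorname{Lie}_0,$$
*and the image of $h:\operatorname{Lie}_1^{(p)}\to\operatorname{Lie}_0$ lies in $\Sigma^\perp$.*

*Proof.* On $\mathbb P(\operatorname{Lie}_0)$, the line $\Phi(\ell^{(p)})\subset H_1$ has local horizontal generators. At a point of $Y$, the derivative of the defining section is therefore, up to sign, the Kodaira–Spencer map evaluated on such a generator. This is surjective onto $\operatorname{Lie}_1$. So $Y$ is smooth of dimension $rs+(r-1)-s$.

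As $\beta$ has degree $p$, the map $\beta_*$ on de Rham homology has a one-dimensional kernel at every point. It kills $\Sigma$, because $d\beta$ kills $\ell$. Thus $\beta_*$ is an isomorphism on $H_0$, and $\operatorname{Lie}_0\to\operatorname{Lie}_0A^\sharp$ is surjective with kernel $\ell$.

It follows that $\operatorname{Fil}_1(A^\sharp)$ has rank $r-1$, so $\operatorname{Fil}_1/\Sigma\simeq\operatorname{Fil}_1(A^\sharp)$. Dualizing gives the formula for $\operatorname{Lie}_0A^\flat$. The last assertion holds because the images of $\Phi$ in $H_0$ and $H_1$ annihilate each other. ∎

**3.4.** Fix $(t,\Omega)$. Define $Z^-$ over $M$, and $Z^\sharp$ and $Z^\flat$ over $Y$, as the schemes of maps $y$ from $\bar E$ to $A$, $A^\sharp$ and $A^\flat$ respectively, such that the quasi-homomorphism $x=y\nu:E\to A$ satisfies (3.1). In each case the virtual class is taken with normal bundle $\operatorname{Lie}_0$ of the target. Put
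$$Z'=Z(p^{-2}t,\,p^{-1}\Omega),\qquad \kappa=c_{s-r}\big(\operatorname{Lie}_1-\operatorname{Lie}_0^{(p)}\big).$$
The class of $Z'$ is $Z(t,\mathbf 1_\Omega\otimes\mathbf 1_{pL})$.

We will prove two identities:
$$Z=\pi_*Z^\sharp+p^r\,\kappa\cdot Z^-,\tag{3.2}$$
$$\pi_*Z^\flat=p^{r-1}\,\kappa\cdot Z^--(-1)^mp^{m-1}Z'.\tag{3.3}$$
Eliminating $\kappa\cdot Z^-$ gives $\pi_*(Z^\sharp+pZ^\flat)=Z-(-p)^mZ'$. Together with Lemma 3.3, this is Theorem B.

Both identities can be checked after shrinking $K^p$ and splitting $\Omega$ into small cosets. The form $x^\dagger x$ is positive definite, so two maps of norm $t$ that are congruent modulo a large integer are equal. We may therefore assume that all these finite unramified schemes are closed subschemes of $M$ or $Y$. Lemmas 2.2 and 2.4 then apply.

**3.5. Proof of (3.2).** Let $\mathbf K\subset\operatorname{Tot}(\operatorname{Lie}_0)$ be attached to $h:\operatorname{Lie}_0^{(p)}\to\operatorname{Lie}_1$. Let $\rho:\operatorname{Tot}(\ell|_Y)\to\mathbf K$ be the natural proper map. We claim that
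$$[\mathbf K]^{\mathrm{vir}}=\rho_*[\operatorname{Tot}(\ell|_Y)]+p^r\,o_*(\kappa\cap[M]).\tag{3.4}$$

On $\bar T=\mathbb P(\operatorname{Lie}_0\oplus\mathcal O)$, the projection $\mathcal O(-1)\to\operatorname{Lie}_0$ vanishes exactly along $o(M)$. Let $\bar{\mathbf K}$ be the zero scheme of the induced map $\mathcal O(-p)\to\operatorname{Lie}_1$.

Away from $o(M)$, the variety $\bar T$ is smooth over $\mathbb P(\operatorname{Lie}_0)$, and this section is the pullback of the one defining $Y$. So there $[\bar{\mathbf K}]^{\mathrm{vir}}$ agrees with the pushforward of $[\mathbb P(\ell|_Y\oplus\mathcal O)]$. Their difference is therefore $o_*\xi$ for some class $\xi$ on $M$.

Push this relation forward to $M$. The $\mathbb P^1$-bundle over $Y$ contributes zero, so $\xi$ is the pushforward of $c_s(\operatorname{Lie}_1\otimes\mathcal O(p))$:
$$\xi=\sum_{j\ge r}p^j\,c_{s-j}(\operatorname{Lie}_1)\,s_{j-r}(\operatorname{Lie}_0)=p^r\kappa .$$
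Here we used $s_j(\operatorname{Lie}_0^{(p)})=p^js_j(\operatorname{Lie}_0)$. Restricting to $\mathbf K$ proves (3.4).

Apply $i^!$ to (3.4), where $i:Z\to\mathbf K$ is $x\mapsto dx$. By Lemmas 2.2 and 2.4, the left side becomes $Z$.

A map $x$ factors through $\nu$ exactly when $dx=0$. So $i^{-1}(o(M))=Z^-$ as schemes, and by (2.2) the last term becomes $p^r\kappa\cdot Z^-$.

It remains to identify $Z\times_{\mathbf K}\operatorname{Tot}(\ell|_Y)$, which parameterizes maps $x$ over $Y$ with $dx\in\ell$. For such an $x$, the map $\beta x$ has zero differential, so $\beta x=y\nu$ for a unique $y:\bar E\to A^\sharp$.

Conversely, let $y$ be given. The kernel of $\beta^\vee$ has height one, so $y^\vee$ carries it into the Frobenius kernel of $\bar E^\vee$, which is $\ker\nu^\vee$. Hence $(y\nu)^\vee$ factors through $\beta^\vee$, and $y\nu=\beta x$ for a unique $x$. This $x$ satisfies $dx\in\ker d\beta=\ell$.

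The fiber product is thus $Z^\sharp$. By (2.2), (2.3) and Lemma 3.3,
$$i^![\operatorname{Tot}(\ell|_Y)]=[Z^\sharp/Y,\ \operatorname{Lie}_0/\ell]=Z^\sharp .\qquad∎$$

**3.6. Proof of (3.3).** Put $D=\operatorname{Lie}_1^{(p)}$ and $N=\operatorname{Lie}_0$, and consider the linear map $h:D\to N$. The two filtrations on $H_1$ give $N^\vee+\operatorname{Lie}_1=\operatorname{Lie}_0^{(p)}+D^\vee$ in $K$-theory. Hence
$$\kappa=c_{s-r}(D^\vee-N^\vee).$$

Let $\Sigma$ also denote the tautological line on $\mathbb P(N^\vee)$, and let $Y_1\subset\mathbb P(N^\vee)$ be the zero scheme of $D\to N\to\Sigma^\vee$. It parameterizes lines in $H_1$ that lie both in $\operatorname{Fil}_1$ and in the image of $\Phi$. Equivalently, it parameterizes lines in $\operatorname{Lie}_0^{(p)}$ killed by the Hasse–Witt map.

So $Y\to Y_1$ is a base change of the relative Frobenius of $\mathbb P(\operatorname{Lie}_0)$ over $M$. It is finite and flat of degree $p^{r-1}$. In particular $Y_1$ has the expected dimension, and its fundamental class is the localized top Chern class of its defining section.

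Let $\mathbf L\subset\operatorname{Tot}(D)$ be the zero scheme of $h$, with its localized top Chern class. Over $Y_1$ the map $h$ takes values in $\Sigma^\perp$. Let $[\mathbf L_1]^{\mathrm{vir}}$ be the localized top Chern class of this section of $\Sigma^\perp$, a class on $\mathbf L_1=\mathbf L\times_MY_1$. We claim that, on $\mathbf L$,
$$\operatorname{pr}_*[\mathbf L_1]^{\mathrm{vir}}=\kappa\cap[\mathbf L]^{\mathrm{vir}}-(-1)^m\,o_*[M].\tag{3.5}$$

Pass to $\bar T=\mathbb P(D\oplus\mathcal O)$, and define $\bar{\mathbf L}$ and $\bar{\mathbf L}_1$ using $\mathcal O(-1)\to D\to N$. Away from $o(M)$, the line $\mathcal O(-1)$ is a subbundle of $D$. On $(\bar T\smallsetminus o(M))\times_M\mathbb P(N^\vee)$, let
$$\mathcal E=\ker\big(\underline{\operatorname{Hom}}(D,\Sigma^\vee)\oplus\underline{\operatorname{Hom}}(\mathcal O(-1),N)\to\underline{\operatorname{Hom}}(\mathcal O(-1),\Sigma^\vee)\big),$$
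where the map is the difference of the two natural ones. Then $h$ gives a section of $\mathcal E$, and there are exact sequences
$$0\to\underline{\operatorname{Hom}}(\mathcal O(-1),\Sigma^\perp)\to\mathcal E\to\underline{\operatorname{Hom}}(D,\Sigma^\vee)\to0,$$
$$0\to\underline{\operatorname{Hom}}(D/\mathcal O(-1),\Sigma^\vee)\to\mathcal E\to\underline{\operatorname{Hom}}(\mathcal O(-1),N)\to0.$$

The localized top Chern class of a section of an extension can be computed first in the quotient and then in the subbundle. The first sequence gives $[\bar{\mathbf L}_1]^{\mathrm{vir}}$. The second shows that its image on $\bar{\mathbf L}\times_M\mathbb P(N^\vee)$ is the pullback of $[\bar{\mathbf L}]^{\mathrm{vir}}$ multiplied by $c_{s-1}((D/\mathcal O(-1))^\vee\otimes\Sigma^\vee)$.

Push forward along $\mathbb P(N^\vee)$ and extend across $o(M)$. We obtain
$$\operatorname{pr}_*[\bar{\mathbf L}_1]^{\mathrm{vir}}=c_{s-r}\big(D^\vee-\mathcal O(1)-N^\vee\big)\cap[\bar{\mathbf L}]^{\mathrm{vir}}+o_*\xi$$
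for some class $\xi$ on $M$. All terms have dimension $\dim M$, so $\xi$ is a constant multiple of the fundamental class on each component of $M$.

Now push forward to $M$. The left side vanishes, since $\dim Y_1<\dim M$ when $r\le s$. The first term on the right has degree
$$\int_{\mathbb P^s}(-\zeta)^{s-r}\zeta^r=(-1)^m,\qquad \zeta=c_1(\mathcal O(1)).$$
Thus $\xi=-(-1)^m[M]$. Restricting to $\operatorname{Tot}(D)$, where $\mathcal O(1)$ is trivial, proves (3.5).

Let $\mathbf K\subset\operatorname{Tot}(\operatorname{Lie}_1)$ now be attached to $h:\operatorname{Lie}_1^{(p)}\to N$. Let $\mathbf K_Y=\mathbf K\times_MY$ carry the virtual class attached to $h:\operatorname{Lie}_1^{(p)}\to\Sigma^\perp$. Pull (3.5) back along the relative Frobenius $\operatorname{Tot}(\operatorname{Lie}_1)\to\operatorname{Tot}(D)$. This map is flat and multiplies the class of the zero section by $p^s$. Accounting for the degree of $Y\to Y_1$, we get
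$$\pi_*[\mathbf K_Y]^{\mathrm{vir}}=p^{r-1}\big(\kappa\cap[\mathbf K]^{\mathrm{vir}}-(-1)^mp^s\,o_*[M]\big).\tag{3.6}$$

Apply $i^!$, where $i:Z^-\to\mathbf K$ is $y\mapsto dy$. By Lemmas 2.2 and 2.4, $i^![\mathbf K]^{\mathrm{vir}}=Z^-$.

We have $dy=0$ exactly when $y=x'\nu^\dagger$ for some $x':E\to A$, and then $y\nu=px'$. Hence $i^!o_*[M]=Z'$.

Finally, a map $y:\bar E\to A$ lifts to $A^\flat$ exactly when $y^\dagger:A\to\bar E$ kills $\alpha$. This always happens, because $\operatorname{Lie}\alpha$ has type $0$ and $\operatorname{Lie}\bar E$ has type $1$. So $Z^\flat=Z^-\times_MY$ as schemes. Lemma 2.4, applied over $Y$, and Lemma 3.3 give
$$i^![\mathbf K_Y]^{\mathrm{vir}}=[Z^\flat/Y,\Sigma^\perp]=Z^\flat .$$
Thus (3.6) becomes (3.3), and Theorem B is proved. ∎

## 4. Divisors on a semistable ball quotient

From now on $r=2$ and $s\ge2$, so $m\ge4$.

**4.1.** Let $W=W(k)$, and fix an embedding of $W[1/p]$ in $\mathbb C$. Lift $\bar E$ to $W$ with its $\mathcal O_F$-action.

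Let $\mathcal N$ be the moduli scheme over $W$ of abelian schemes $C$ of signature $(1,m-1)$ equipped with:

- a polarization whose kernel has $p$-part of order $p^2$;
- a $K^p$-orbit of isomorphisms $\eta:\operatorname{Hom}(V^p\bar E,V^pC)\simeq V(\mathbb A_f^p)$ carrying $p\,y^\dagger y$ to $Q$.

The abelian scheme $A^\flat$, polarized by $A^\flat\to A\to A^\sharp$, defines a map $j:Y\to\mathcal N_k$. Its level structure comes from $y\mapsto y\nu$.

We use the following results of [LTXZZ, §§5.2–5.3].

**Theorem 4.2** (Liu–Tian–Xiao–Zhang–Zhu). *The scheme $\mathcal N$ is quasi-projective and strictly semistable over $W$. Its special fiber is the union of two smooth divisors $N^\circ$ and $N^\bullet$.*

*Each connected component $P$ of $N^\circ$ is a projective space of dimension $m-1$, and meets $N^\bullet$ in a Fermat hypersurface of degree $p+1$. It parameterizes the abelian varieties $C=(A_0/\alpha)^\vee$, where $A_0$ is a fixed abelian variety of signature $(0,m)$ with a prime-to-$p$ polarization, and $\operatorname{Lie}\alpha$ runs over the lines in $\operatorname{Lie}A_0$.*

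Following that paper, we call these components *balloons*.

**4.3.** Let $\mathcal Z^\flat(t,\Omega)$ and $\mathcal Z^\sharp(t,\Omega)$ be the schemes over $\mathcal N$ of maps $y$ from $\bar E$ to $C$ and to $C^\vee$ respectively, with $p\,y^\dagger y=t$ and $\eta(y)\in\Omega$. In the second case we regard $y$ as a quasi-homomorphism to $C$.

The obstruction to deforming $y$ lies in the line bundle $\operatorname{Lie}_0$ of the target. So these schemes are étale locally cut out by one equation. For $t>0$ the equation is nonzero, as one sees on the generic fiber. For $t=0$ and $0\in\Omega$, the virtual class is the first Chern class of that line bundle.

We obtain classes in $\operatorname{Pic}(\mathcal N)$. Refined Gysin maps commute, so the pullback of such a class to a smooth $k$-variety is the virtual class of the corresponding Hom scheme. In particular,
$$j^*\mathcal Z^\sharp=Z^\sharp,\qquad j^*\mathcal Z^\flat=Z^\flat .$$

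Call a class in $\operatorname{Pic}(\mathcal N)_{\mathbb C}$ *balanced* if it has degree zero on every balloon.

**Lemma 4.4.** *The class $\mathcal Z^\sharp(t,\Omega)+p\,\mathcal Z^\flat(t,\Omega)$ is balanced.*

*Proof.* Work on $P=\mathbb P(\operatorname{Lie}A_0)$, with tautological line $\ell$ and isogeny $\beta:A_0\to C^\vee=A_0/\alpha$. As in Lemma 3.3, $\beta_*$ is an isomorphism on $H_1(A_0)=\operatorname{Lie}A_0$, and it identifies $\ell$ with $\operatorname{Fil}_1(C^\vee)$. Hence $\operatorname{Lie}_0C=\mathcal O(1)$.

Next, $H_0(A_0)$ is both $\operatorname{Fil}_0(A_0)$ and the image of $\Phi$. Its image in $H_0(C^\vee)$ has rank $m-1$. So that image is both $\operatorname{Fil}_0(C^\vee)$ and the image of $\Phi$. By (2.1),
$$\operatorname{Lie}_0C^\vee\simeq\operatorname{Fil}_1(C^\vee)^{(p)}=\mathcal O(-p).$$

Let $n$ be the number of maps $y:\bar E\to A_0$ satisfying the conditions given by $(t,\Omega)$.

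The kernel of $\beta^\vee:C\to A_0$ has height one and Lie algebra $\operatorname{Lie}_0C$. It is therefore killed by every map to $\bar E$. Dually, every map $\bar E\to C^\vee$ lifts to $A_0$. So the pullback of $\mathcal Z^\sharp$ consists of $n$ copies of $P$ with obstruction bundle $\mathcal O(-p)$. Its degree is $-pn$.

A map $y:\bar E\to A_0$ lifts to $C$ exactly where $dy^\dagger$ kills $\ell$. This locus is either a reduced hyperplane, or all of $P$ with obstruction bundle $\mathcal O(1)$. In both cases it contributes $1$, so $\mathcal Z^\flat$ has degree $n$. ∎

**Lemma 4.5.** *Every class in $\operatorname{Pic}(\mathcal N[1/p])_{\mathbb C}$ has a balanced extension to $\mathcal N$. Any two balanced extensions have the same restriction to $\mathcal N_k$.*

*Proof.* An extension exists because $\mathcal N$ is regular. For a balloon $P$, the bundle $\mathcal O(P)$ has degree $-(p+1)$ on $P$ and degree zero on the other balloons. So the extension can be made balanced by adding balloons.

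Two extensions differ by a combination of components of $\mathcal N_k$. A Fermat hypersurface in $\mathbb P^{m-1}$ is connected, so each balloon meets exactly one component of $N^\bullet$. Each connected component of $\mathcal N_k$ therefore contains exactly one component of $N^\bullet$.

The difference is thus a combination of balloons and of connected components of $\mathcal N_k$. The latter restrict trivially to $\mathcal N_k$, since each is defined by $p$ in a neighborhood of itself. If the difference is balanced, the coefficients of the balloons must vanish. ∎

Taking a balanced extension and applying $j^*$ gives a linear map
$$\operatorname{sp}:\operatorname{Pic}(\mathcal N[1/p])_{\mathbb C}\to\operatorname{Pic}(Y)_{\mathbb C}.$$
The prime-to-$p$ Hecke correspondences on $\mathcal N$ are finite étale, and both projections carry balloons isomorphically to balloons. They preserve balanced classes and are compatible with $j$ and $\pi$. Hence $\pi_*\circ\operatorname{sp}$ commutes with prime-to-$p$ Hecke operators.

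**4.6.** By complex uniformization [KR, §3], $\mathcal N_{\mathbb C}$ is a Shimura variety for a Hermitian space $V'$ of signature $(m-1,1)$. This space is $\operatorname{Hom}_F(H_1(\bar E,\mathbb Q),H_1(C,\mathbb Q))$ with the form $p\,y^\dagger y$, where the homology is now singular homology. Away from $p$ it is identified with $V$.

The lattice $\Lambda=\operatorname{Hom}(T_p\bar E,T_pC^\vee)\subset V'_p$ has an orthogonal basis with norms $(p,\dots,p,1)$, and $\operatorname{Hom}(T_p\bar E,T_pC)=p\Lambda^\vee$. The generic fibers of $\mathcal Z^\sharp$ and $\mathcal Z^\flat$ are Kudla's divisor classes
$$Z_{V'}(t,\mathbf 1_\Omega\otimes\mathbf 1_\Lambda),\qquad Z_{V'}(t,\mathbf 1_\Omega\otimes\mathbf 1_{p\Lambda^\vee}).$$
This includes $t=0$, where the class is that of the inverse of the tautological line bundle.

**Theorem 4.7** (Borcherds [Bor]; in this form, [Liu, Theorem 3.5]). *For every Schwartz function $\varphi'$ on $V'(\mathbb A_f)$ invariant under the level group, $\sum_tZ_{V'}(t,\varphi')q^t$ is a holomorphic modular form of weight $m$ with values in $\operatorname{Pic}(\mathcal N_{\mathbb C})_{\mathbb C}$. It satisfies (1.1) for the Weil representation of $V'$.*

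The map $\operatorname{Pic}(\mathcal N[1/p])_{\mathbb C}\to\operatorname{Pic}(\mathcal N_{\mathbb C})_{\mathbb C}$ is injective, so the theorem also applies to classes over $W[1/p]$.

## 5. Modularity

**5.1.** Let $\mathcal A$ be the space of holomorphic modular forms of weight $m$ for all congruence subgroups. The group $\mathrm{SL}_2(\mathbb A_f)$ acts smoothly on it, with $\gamma\in\mathrm{SL}_2(\mathbb Q)$ acting by $f\mapsto f|_m\gamma^{-1}$. The law (1.1) says that $\varphi\mapsto\Theta(\varphi)$ is equivariant.

Let $B$ be the upper triangular subgroup. Then $B(\mathbb Q)$ acts on formal $q$-series by the same formula. The map $\varphi\mapsto\Theta(\varphi)$ is $B(\mathbb Q)$-equivariant, by the linear and translation invariance of the special cycle classes [Mad].

Put $\mathcal S^p=\mathcal S(V(\mathbb A_f^p))^{K^p}$, $G=\mathrm{SL}_2(\mathbb Q_p)$ and $G_0=\mathrm{SL}_2(\mathbb Z_p)$. Let $I\subset G_0$ be the subgroup of matrices that are upper triangular modulo $p$. Put
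$$g_0=d(p^{-1}),\qquad w_1=g_0w,$$
and let $G_1$ be the maximal compact subgroup generated by $I$ and $w_1$.

The tree of $G$ has vertex set $G/G_0\sqcup G/G_1$ and edge set $G/I$. So
$$\partial[gI]=[gG_0]-[gG_1]$$
defines a $G$-equivariant isomorphism from $\mathbb C[G/I]$ onto the combinations of vertices of degree zero. Write $\mathbb C[G/G_0]^0$ for the degree zero part of $\mathbb C[G/G_0]$.

The function $\mathbf 1_L$ is fixed by $G_0$. The function $\mathbf 1_\Lambda$ is fixed by $I$, since $Q(\Lambda)$ and $pQ(\Lambda^\vee)$ lie in $\mathbb Z_p$. We get $G$-equivariant maps
$$\iota:\mathbb C[G/G_0]\to\mathcal S(V_p)^{K_p},\quad[G_0]\mapsto\mathbf 1_L,\qquad\qquad \iota':\mathbb C[G/I]\to\mathcal S(V'_p),\quad[I]\mapsto\mathbf 1_\Lambda .$$

**Lemma 5.2.** *Put $\epsilon=[G_0]-[g_0G_0]$.*

1. *The map $\iota$ is surjective, and $\ker\delta=\mathcal S^p\otimes\iota(\mathbb C[G/G_0]^0)$.*
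2. *The $B(\mathbb Q)$-translates of $\epsilon$ span $\mathbb C[G/G_0]^0$.*
3. *We have $\iota(\epsilon)=\mathbf 1_L-(-p)^m\mathbf 1_{pL}$ and $\iota'(\partial^{-1}\epsilon)=\mathbf 1_\Lambda+p\,\mathbf 1_{p\Lambda^\vee}$.*

*Proof.* (1) By Witt's theorem, $K_p$ is transitive on the primitive vectors of $L$ of any given norm. So $\mathcal S(V_p)^{K_p}$ is spanned by the functions $f(Q)\mathbf 1_{p^jL}$ with $f$ locally constant. These are combinations of $B(\mathbb Q_p)$-translates of $\mathbf 1_L$.

The functional $\varphi_p\mapsto\sum_j(-p)^{-mj}\varphi_p(p^jx_0)$ is $B(\mathbb Q_p)$-invariant and is nonzero on $\mathbf 1_L$. As $B(\mathbb Q_p)$ is transitive on $G/G_0$, the composite of this functional with $\iota$ is a nonzero multiple of the degree.

(2) The group $B(\mathbb Q)$ is dense in $B(\mathbb Q_p)$, so it is transitive on $G/G_0$. Modulo the translates of $\epsilon$, we have $[bG_0]\equiv[bg_0^jG_0]$ for all $b\in B(\mathbb Q)$ and all $j$. Since $g_0^{-j}n(u)g_0^j=n(p^{2j}u)$, the coset $bg_0^jG_0$ has the form $g_0^iG_0$ for large $j$. Hence $[bG_0]\equiv[G_0]$.

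(3) The first formula follows from $\chi(p)=-1$. For the second, note that $\partial([I]-[w_1I])=\epsilon$.

A Hermitian line over $F_p$ has Weil index $1$ if it represents a unit, and $-1$ if it represents $p$. So $V'_p$ has Weil index $(-1)^{m-1}$. The self-dual volume of $\Lambda$ is $p^{-(m-1)}$. Therefore
$$\omega(w_1)\mathbf 1_\Lambda=(-p)^m\cdot(-1)^{m-1}p^{-(m-1)}\,\mathbf 1_{p\Lambda^\vee}=-p\,\mathbf 1_{p\Lambda^\vee}.\qquad∎$$

The two functions in (3) have exactly the coefficients found geometrically in Theorem B.

**5.3. Proof of Theorem A(2).** Since $G=B(\mathbb Q)I\cup B(\mathbb Q)w_1I$, the image of $\iota'$ is spanned by $B(\mathbb Q)$-translates of $\mathbf 1_\Lambda$ and $\mathbf 1_{p\Lambda^\vee}$. The corresponding divisors are combinations of those in §4.3. So for $\xi\in\mathcal S^p\otimes\mathbb C[G/I]$ we may define
$$\Psi(\xi)=\sum_t\pi_*\operatorname{sp}\big(Z_{V'}(t,\iota'\xi)\big)\,q^t.$$

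The space $\operatorname{Pic}(Y)_{\mathbb C}$ is finite-dimensional. Indeed, by de Jong's theorem it injects into the Picard group, tensored with $\mathbb C$, of an open subset of a smooth projective variety over $\overline{\mathbb F}_p$. For a smooth projective variety over this field, the Néron–Severi group is finitely generated and $\operatorname{Pic}^0$ is torsion.

By Theorem 4.7, $\Psi$ is therefore an $\mathrm{SL}_2(\mathbb A_f)$-equivariant map
$$\Psi:\mathcal S^p\otimes\mathbb C[G/I]\to\mathcal A\otimes\pi_*\operatorname{Pic}(Y)_{\mathbb C}.$$
We claim that
$$\Theta\circ\iota=\Psi\circ\partial^{-1}\quad\text{on }\mathcal S^p\otimes\mathbb C[G/G_0]^0.\tag{5.1}$$
On $\mathcal S^p\otimes\epsilon$, this follows from Theorem B, Lemma 4.4 and Lemma 5.2(3). Both sides are $B(\mathbb Q)$-equivariant maps to formal $q$-series, so Lemma 5.2(2) gives (5.1).

The right side of (5.1) takes values in modular forms and is equivariant under $\mathrm{SL}_2(\mathbb Q)$. By Lemma 5.2(1), this proves part (2). ∎

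**5.4. Proof of Theorem A(1).** Every $\varphi$ is a combination of $B(\mathbb Q)$-translates of functions $\varphi^p\otimes\mathbf 1_L$, so it suffices to treat these. Let $Z^\circ(t,\varphi^p)$ be the class in Theorem B.

The class $Z(t,\varphi^p\otimes\mathbf 1_L)$ vanishes unless $t$ is $p$-integral. For $t>0$, we therefore have the finite sum
$$Z(t,\varphi^p\otimes\mathbf 1_L)=\sum_{j\ge0}(-p)^{mj}\,Z^\circ\big(p^{-2j}t,\ \varphi^p(p^j\,\cdot)\big).\tag{5.2}$$
For $t=0$, we have $Z^\circ(0,\varphi^p)=(1-(-p)^m)\,Z(0,\varphi^p\otimes\mathbf 1_L)$. So all special cycle classes lie in the finite-dimensional space $\pi_*\operatorname{Pic}(Y)_{\mathbb C}$.

As $p$ is a unit at every other prime, only finitely many distinct functions $\varphi^p(p^j\,\cdot)$ occur. For each of them, the classes $Z^\circ$ are the coefficients of a modular form, so they grow polynomially and their indices have bounded denominators. The nonzero terms of (5.2) thus satisfy $p^{2j}=O(t)$. The left side of (5.2) grows polynomially, and the series converges absolutely. ∎

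**5.5. Proof of Theorem A(3).** The representation of $G$ on $\mathcal A$ is semisimple. This is because cusp forms are unitary, and Eisenstein series of weight $m\ge4$ generate principal series that are irreducible at $p$. The trivial representation does not occur, since a form fixed by all $n(b)$ with $b\in\mathbb Q_p$ is constant.

If $\sigma$ is an irreducible smooth representation of $G$ that is neither trivial nor Steinberg, then $\sigma^I=\sigma^{G_0}\oplus\sigma^{G_1}$. Thus
$$\mathcal A^I=\mathcal A^{G_0}\oplus\mathcal A^{G_1}\oplus\mathcal A^{\mathrm{new}},$$
where $\mathcal A^{\mathrm{new}}$ is the Steinberg part. Decompose accordingly:
$$\Psi(\varphi^p\otimes[I])=b_0(\varphi^p)-b_1(\varphi^p)+b^{\mathrm{new}}(\varphi^p).$$
Each of the three maps commutes with $\mathrm{SL}_2(\mathbb A_f^p)$ and with the prime-to-$p$ Hecke operators of $\mathrm U(V)$.

*Step 1: construction of $\mathbf e$.* Consider these three maps together with a fourth, the Kudla–Millson series of $\varphi^p\otimes\mathbf 1_L$. By [KM], the fourth map has the same equivariance and takes values in $\mathcal A^{G_0}\otimes H^{2s}(\mathrm{Sh}_K(\mathbb C),\mathbb C)$.

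For each of the four maps, the Fourier coefficients of all its values span a finite-dimensional space. Choose finitely many functions $\varphi_i^p$ whose values already give these four spans.

Choose $N$ prime to $p$ and divisible by $2\operatorname{disc}(F)$, with two properties:

- the $\varphi_i^p$ are fixed by the principal congruence subgroup of level $N$ in $\mathrm{SL}_2(\widehat{\mathbb Z}^p)$;
- for each prime $l\nmid Np$, the level at $l$ is the stabilizer of a self-dual lattice $L_l$, and each $\varphi_i^p$ has the factor $\mathbf 1_{L_l}$.

Let $\mathcal A_N^I$ be the finite-dimensional subspace of $\mathcal A^I$ fixed by this congruence subgroup. For $l\nmid Np$, let $T_l$ be the Hecke operator of the double coset of $d(l)$ in $\mathrm{SL}_2(\mathbb Q_l)$.

No system of eigenvalues of the $T_l$ occurs both in the new part of $\mathcal A_N^I$ and in its complement. Eisenstein systems differ from cuspidal ones by their size. A cuspidal system determines the adjoint lift to $\mathrm{GL}_3$ [GJ] at almost all places, and hence at $p$ [JS]. That local component is Steinberg for the new part and unramified for the complement.

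So there is a polynomial $R$ in the $T_l$ that acts as zero on the new part of $\mathcal A_N^I$ and as the identity on the complement.

In the unramified theta correspondence, the two spherical Hecke algebras generate the same space from the lattice function [How, Theorem 7.1]. Hence
$$\omega(T_l)\mathbf 1_{L_l}=\mathbf h_l\,\mathbf 1_{L_l}$$
for some $\mathbf h_l$ in the spherical Hecke algebra of $\mathrm U(V)(\mathbb Q_l)$. Let $\mathbf e$ be obtained from $R$ by substituting $\mathbf h_l$ for $T_l$. The two actions commute, so $\mathbf e\,\varphi_i^p=\omega(R)\varphi_i^p$.

It follows that $\mathbf e$ kills all coefficients of $b^{\mathrm{new}}$. It fixes all coefficients of $b_0$, of $b_1$ and of the Kudla–Millson series. In particular, it fixes the cohomology class of every special cycle.

*Step 2: modularity of $\mathbf e\,\Theta$.* Define an $\mathrm{SL}_2(\mathbb A_f)$-equivariant map $\Xi$, with values in modular forms, by
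$$\Xi(\varphi^p\otimes[gG_i])=g\cdot b_i(\varphi^p),\qquad i=0,1.$$
Step 1 gives $\mathbf e\,\Psi=\Xi\circ\partial$. By (5.1), the $B(\mathbb Q)$-equivariant map $\mathbf e\,\Theta\circ\iota-\Xi$ on $\mathcal S^p\otimes\mathbb C[G/G_0]$ vanishes in degree zero.

Let $c(t,\varphi^p)$ be the coefficient of $q^t$ in its value on $\varphi^p\otimes[G_0]$. Vanishing on $\varphi^p\otimes\epsilon$ gives
$$c(t,\varphi^p)=(-p)^m\,c\big(p^{-2}t,\ \varphi^p(p\,\cdot)\big).$$
Also $c(t,\varphi^p)=0$ unless $t$ is $p$-integral. Iterating shows that $c(t,\varphi^p)=0$ for $t>0$. For $t=0$, choose $j>0$ with $\varphi^p(p^j\,\cdot)=\varphi^p$. Then $c(0,\varphi^p)=(-p)^{mj}c(0,\varphi^p)$, so this coefficient vanishes too.

Thus $\mathbf e\,\Theta\circ\iota=\Xi$ on all of $\mathcal S^p\otimes\mathbb C[G/G_0]$. Since $\iota$ is surjective and equivariant, part (3) follows. ∎
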